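\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\cur{{\mathsf{j}}}

\title[Seat numbers for the multi-color box-ball system]{Seat numbers for the multi-color box-ball system: slot decomposition, linearization and generalized hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mucciconi, Sasada, Sasamoto and Suda linearized the one-color box-ball system by means of a carrier with seat numbers, and asked for a multi-color version suitable for hydrodynamics. We construct one. The seats form a two-dimensional array. Each holds a pile of tokens, of which only a bounded number can ever move again. The remaining tokens form a slot decomposition, which is defined for every configuration on the half line and is shifted by each time evolution. For i.i.d.\ configurations conditioned to be lattice words, its components are independent geometric variables. We then prove the generalized hydrodynamic limit for any number of colors, any carrier and any periodic arrangement of box shapes, assuming only that the initial soliton counts converge.
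\end{abstract}

\maketitle

\section{Introduction}

The $n$-color box-ball system (BBS) is a soliton cellular automaton, introduced in \cite{TS} for $n=1$ and in \cite{T} in general. We study it on the half line $\N=\{1,2,\dots\}$. A configuration is an element $\eta$ of $\Omega=\{0,1,\dots,n\}^{\N}$, where the letter $0$ stands for an empty box and $a\ge1$ for a ball of color $a$. In one time step a \emph{carrier} holding $\ell$ letters, all $0$ at the start, crosses the system from left to right. At site $x$ it picks up $\eta(x)$ and leaves in exchange
\begin{itemize}
\item the largest of its previous letters that is smaller than $\eta(x)$, if there is one;
\item the largest of its previous letters, otherwise.
\end{itemize}
This is the case $r=1$ of a family of time evolutions $T^{(r)}_\ell$, $1\le r\le n$. Let $B^{r,\ell}$ be the set of semistandard tableaux with $r$ rows, $\ell$ columns and entries in $\{0,\dots,n\}$. The carrier starts from the tableau $C(0)\in B^{r,\ell}$ whose $i$-th row is filled with $i-1$. Then $C(x)\in B^{r,\ell}$ and the letter $T^{(r)}_\ell\eta(x)$ are determined by the combinatorial $R$ matrix,
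\begin{equation}\label{eq:R}
\eta(x)\cdot C(x-1)=C(x)\cdot T^{(r)}_\ell\eta(x),
\end{equation}
where the dot is the Schensted product, see \cite{IKT}. For fixed $x$ the output does not depend on $\ell$ when $\ell$ is large, and this defines $T^{(r)}_\infty$. If $f$ is a function of $\eta$, we write $Tf$ for $f(T\eta)$.

For finitely many balls, the dynamics is linearized by the Kerov-Kirillov-Reshetikhin (KKR) bijection \cite{KOSTY}, which can be read off from the energies of the carriers \cite{Sa}. For $n=1$ there is a second linearization, the \emph{slot decomposition} of Ferrari, Nguyen, Rolla and Wang \cite{FNRW}. It applies to infinitely many balls, and it underlies the description of invariant measures in \cite{FG} and the generalized hydrodynamic (GHD) limit of Croydon and Sasada \cite{CS}. Mucciconi, Sasada, Sasamoto and Suda \cite{MSSS} connected the two linearizations by numbering the seats of the carrier. This was developed further in \cite{Su,OSS}, and a continuous slot decomposition is studied in \cite{ABFG}.

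All these works on slots concern one color. For $n\ge2$, the dynamics with infinitely many balls was studied in \cite{Ko} and the limit shapes of random rigged configurations in \cite{KLO}. GHD for a higher rank model was developed non-rigorously in \cite{KMP}. The construction of multi-color slots, with a view to hydrodynamics, is posed as a problem in \cite[Section 2.2]{MSSS}, and we know of no earlier solution. The difficulty is that the KKR algorithm keeps rewriting its earlier output, so that it is not clear where in space a given soliton lies.

We solve this problem in two steps.
\begin{enumerate}[(i)]
\item We rewrite the KKR algorithm as a local rule for piles of tokens on seats $(a,k)$. We prove that at most $k$ white and $a$ black tokens on the seat $(a,k)$ can ever be moved again.
\item The other tokens define the slot decomposition. We prove that the dynamics shifts it, in a form that holds for every configuration, in every finite volume, and uniformly in time.
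\end{enumerate}
This extends \cite[Theorems 2.1--2.3]{MSSS} to all $n$ and all carriers. As consequences we obtain the multi-color analogue of the independence theorem of \cite{FG}, and the GHD limit. Even for $n=1$, the latter removes the bound on soliton sizes and the density conditions of \cite{CS}. The one deep result that we use is the theorem of Kirillov, Schilling and Shimozono \cite{KSS}, stated as Theorem \ref{thm:KSS}.

\subsection{Outline}
Section \ref{sec:main} contains the definitions and the main results. In Section \ref{sec:KKR} we relate the piles to the KKR bijection. Section \ref{sec:lin} proves the bound on movable tokens and the linearization. Section \ref{sec:slot} treats the inverse map and product measures, and Section \ref{sec:GHD} the GHD limit and general boxes.

\section{Main results}\label{sec:main}

\subsection{Seat number configuration}

A \emph{seat} is a pair $(a,k)$ with \emph{row} $1\le a\le n$ and \emph{column} $k\in\N$. Functions on seats are extended by zero, and we put
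\begin{gather*}
(\Delta f)^a_k=f^a_{k-1}-2f^a_k+f^a_{k+1},\qquad (\Delta' f)^a_k=f^{a-1}_k-2f^a_k+f^{a+1}_k,\\
(Kf)^a_k=\sum_{l\ge1}(k\wedge l)f^a_l,\qquad e^a_k=\delta_{a1}.
\end{gather*}
Note that $\Delta Kf=-f$ for summable $f$.

Each seat holds a \emph{pile} of white and black tokens, which is infinite downward and has finitely many black tokens. We draw a pile from bottom to top as a lattice path coming from $(-\infty,0)$. A white token is a unit step to the right and a black token is a unit step up. The endpoint is denoted by $(p,m)$, and the \emph{level} of a black token is the abscissa of its step. We write $P\preceq P'$ if the path $P$ is an initial segment of $P'$, and $P+s$ for the translate of $P$ by $(s,0)$. A \emph{state} is a family $S=(S^a_k)$ of piles with finitely many black tokens in total. In the state $\emptyset$ all piles end at $(0,0)$.

A letter $b$ is \emph{read} by sending a \emph{walker} into row $b$ from $k=\infty$. At position $(a,k)$ the walker takes the top token of the seat $(a,k)$.
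\begin{itemize}
\item If the token is white, the walker puts it on $(a+1,k)$ and steps to $(a,k-1)$.
\item If the token is black, the walker puts it on $(a,k+1)$ and steps to $(a-1,k)$.
\end{itemize}
In row $0$ the walker uses new white tokens, and in column $0$ new black tokens. Tokens put in row $n+1$ are discarded, and the walker stops at $(0,0)$. Distant seats hold only white tokens, so this defines a new state $S*b$. For a word $v$ we define $S*v$ letter by letter. We will use the following observation:
\begin{equation}\label{eq:opp}
\parbox{0.85\textwidth}{while one letter is read, a seat loses at most one token and gains at most one; if both happen, the loss comes first and the two colors are opposite.}
\end{equation}

For $1\le a\le b$, exactly one seat $(a,k_a)$ of row $a$ receives a black token. We call $k_1\le\dots\le k_b$ the \emph{seat numbers} of the letter, and put $k_0=1$ and $k_a=\infty$ for $a>b$. For $\eta\in\Omega$, let $S(x)=\emptyset*\eta(1)\cdots\eta(x)$, with endpoints $(p^a_k(x),m^a_k(x))$. The \emph{seat number configuration} is $\eta^a_k(x)=\mathbf 1_{\{k_a(x)=k\}}$. The seat $(a,k)$ gains a white token when $k_{a-1}\le k<k_a$, and loses one when $k_a\le k<k_{a+1}$. Hence
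\begin{equation}\label{eq:vac}
(Km(x))^a_k=\sum_{y\le x}\sum_{l\le k}\eta^a_l(y),\qquad p(x)=xe+\Delta'Km(x).
\end{equation}
We regard $m^a_k(x)$ as the number of solitons of color $a$ and size $k$ in $[1,x]$. Figure \ref{fig:ex} gives an example.

\begin{figure}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{rlllllll}
$x$&1&2&3&4&5&6&7\\ \hline\hline
$\eta(x)$&0&0&1&0&2&1&0\\ \hline
$k_1,k_2$&&&$1$&&$1,1$&$2$&\\ \hline
$S^1_1$&$\circ$&${\circ}{\circ}$&${\circ}{\bullet}$&${\circ}{\bullet}{\circ}$&${\circ}{\bullet}{\circ}{\bullet}$&${\circ}{\bullet}{\circ}{\circ}$&${\circ}{\bullet}{\circ}{\circ}{\circ}$\\
$S^1_2$&$\circ$&${\circ}{\circ}$&$\circ$&${\circ}{\circ}$&${\circ}{\circ}$&${\circ}{\bullet}$&${\circ}{\bullet}{\circ}$\\
$S^2_1$&&&$\circ$&$\circ$&$\bullet$&$\bullet$&$\bullet$\\
$S^2_2$&&&$\circ$&$\circ$&&$\circ$&$\circ$
\end{tabular}
\caption{The piles beyond $(0,0)$, with the bottom on the left, for $\eta=00102100\dots$. The black tokens on $(1,1),(1,2),(2,1)$ end at levels $1,1,0$. For $T^{(1)}_\infty\eta=00010021\dots$ they end at levels $2,3,0$.}\label{fig:ex}
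\end{figure}

A token of a state $S$ is \emph{settled} if it is not removed while any finite word is read. The settled tokens of $S^a_k$ form an initial segment $F^a_k(S)$. Everything below rests on the fact that this segment is almost the whole pile.

\begin{theorem}[Finite memory]\label{thm:memory}
In any state, the seat $(a,k)$ holds at most $k$ white and at most $a$ black tokens that are not settled.
\end{theorem}

The bound $k$ is attained by the state $\emptyset$ and the word $a\cdots a$ of length $k$. For that state it is the known lower bound on riggings \cite{DS}.

The paths $F^a_k(x):=F^a_k(S(x))$ grow with $x$ and depend only on $\eta(1),\dots,\eta(x)$. We define the number $\xi^a_k(x)$ of \emph{$(a,k)$-slots} in $[1,x]$ by requiring that $F^a_k(x)$ end at abscissa $\xi^a_k(x)-k$. Thus $\xi^a_k$ is non-decreasing, $\xi^a_k(0)=0$ and $p^a_k\le\xi^a_k\le p^a_k+k$. The \emph{slot decomposition} of $\eta$ is
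\[
\zeta^a_k(i)=\text{the number of black tokens of level $i-k$ in }\bigcup_{x}F^a_k(x),\qquad i\in\Z .
\]
It vanishes for $i<0$. We call $\eta$ \emph{regular} if $\xi^a_k(x)\to\infty$ for every seat.

\begin{theorem}[Linearization]\label{thm:lin}
Let $\mathbf T=T^{(r_1)}_{\ell_1}\cdots T^{(r_d)}_{\ell_d}$ with $\ell_j\in\N\cup\{\infty\}$, and let $s^a_k=\sum_j\delta_{a,r_j}(k\wedge\ell_j)$. For every $\eta\in\Omega$, every $x$ and every seat,
\begin{equation}\label{eq:prefix}
\mathbf TF^a_k(x)\preceq F^a_k(x)+s^a_k .
\end{equation}
In particular,
\begin{equation}\label{eq:shift}
\mathbf T\zeta^a_k(i)=\zeta^a_k(i-s^a_k)\qquad\text{for all } i<\sup_x\mathbf T\xi^a_k(x).
\end{equation}
If $\eta$ is regular, then so is $\mathbf T\eta$, and \eqref{eq:shift} holds for all $i$.
\end{theorem}

\begin{remark}
Let $n=1$. In the notation of \cite{MSSS} we have $p_k=\xi_k-W_k$, where $W_k$ is the load of the carrier with capacity $k$. Reading $k-W_k$ balls brings $p_k$ to its least possible value $\xi_k-k$. So our $\xi^1_k$ is their $\xi_k$. By Proposition \ref{prop:KKR} below and \cite[Proposition 2.3, Theorem 2.2]{MSSS}, our $\zeta^1_k(i)$ is their $\zeta_k(i)$ for $i<\sup\xi_k$. Since $T_\infty\xi_k\ge\xi_k$ by \cite[Lemma 3.7]{MSSS}, Theorem \ref{thm:lin} contains \cite[Theorem 2.1]{MSSS}.

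The range of $i$ in \eqref{eq:shift} cannot be enlarged, as in \cite[Remark 2.2]{MSSS}. For $\eta=1100\,1010\dots$ we have $\zeta^1_2(0)=1$, while $\sup T_\infty\xi^1_2=2$ and $T_\infty\zeta^1_2(2)=0$.
\end{remark}

\subsection{Rigged configurations and product measures}

Let $J^a_{k,j}(x)$ be the riggings of the strings of color $a$ and length $k$ that the KKR bijection assigns to $\eta(1)\cdots\eta(x)$, see Section \ref{sec:KKR}.

\begin{proposition}[Seat-KKR]\label{prop:KKR}
For every $\eta\in\Omega$, the riggings $J^a_{k,j}(x)$ are the levels of the black tokens of $S^a_k(x)$, and $p^a_k(x)$ is the vacancy number. Hence
\[
\zeta^a_k(i)=|\{j\ ;\ J^a_{k,j}(x)=i-k\}|\qquad\text{whenever } i<\xi^a_k(x).
\]
\end{proposition}

A finite or infinite word is a \emph{lattice word} if each prefix has at least as many letters $a-1$ as letters $a$, for $1\le a\le n$. We call $x$ a \emph{cut point} of $\eta$ if $\eta(x+1)\eta(x+2)\cdots$ is a lattice word. For a probability vector $q_0>\dots>q_n>0$, let $Q^a_k$ be the Schur function of the rectangle with $a$ rows and $k$ columns, evaluated at $(q_0,\dots,q_n)$. Put
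\[
\alpha^a_k=Q^{a-1}_kQ^{a+1}_k/(Q^a_k)^2 .
\]

\begin{theorem}\label{thm:iid}
\begin{enumerate}[\rm(i)]
\item A regular configuration with infinitely many cut points is determined, among such configurations, by $\zeta$.
\item Let $\eta$ be i.i.d.\ with law $q$, conditioned to be a lattice word. Then $\eta$ is almost surely as in {\rm(i)}, and $\zeta^a_k(i)=0$ for $i<k$. The variables $\zeta^a_k(i)$ with $1\le a\le n$ and $i\ge k\ge1$ are independent, and $\zeta^a_k(i)$ equals $j\ge0$ with probability $(1-\alpha^a_k)(\alpha^a_k)^j$.
\end{enumerate}
\end{theorem}

For $n=1$, independence is due to \cite{FG}. The same Schur functions govern the limit shapes in \cite{KLO}.

\subsection{Generalized hydrodynamic limit}

Fix $T=T^{(r)}_\ell$ with $\ell\in\N\cup\{\infty\}$, and put $s^a_k=\delta_{ar}(k\wedge\ell)$. Given configurations $\eta^N\in\Omega$, let $M^N(u,t)$ be the array $N^{-1}m(\lfloor Nu\rfloor)$ computed from $T^{\lfloor Nt\rfloor}\eta^N$. Our only assumption is that
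\begin{equation}\label{eq:init}
M^0(u):=\lim_{N\to\infty}M^N(u,0)\quad\text{exists at every seat, for every }u\ge0 .
\end{equation}
Any sequence has a subsequence with this property. Put $P^0(u)=ue+\Delta'KM^0(u)$ and
\[
\Gamma^a_k=\big((-\infty,0]\times\{0\}\big)\cup\big\{(P^0(u)^a_k,M^0(u)^a_k)\ ;\ u\ge0\big\}.
\]

\begin{theorem}[GHD limit]\label{thm:GHD}
Assume \eqref{eq:init}.
\begin{enumerate}[\rm(i)]
\item For all $u,t\ge0$ there is a unique array $M=M(u,t)\ge0$ with $\sum_{a,k}kM^a_k<\infty$ such that
\begin{equation}\label{eq:integrated}
\big((ue-ts+\Delta'KM)^a_k,\ M^a_k\big)\in\Gamma^a_k\qquad\text{for all seats.}
\end{equation}
At every seat, $M^N\to M$ locally uniformly in $(u,t)$.
\item Each $M^a_k$ is Lipschitz. The density $\rho=\partial_uM$, the current $\cur=-\partial_tM$ and the slot density $\sigma=e+\Delta'K\rho$ are non-negative. They satisfy
\begin{equation}\label{eq:GHD}
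\partial_t\rho+\partial_u\cur=0,\qquad \sigma^a_k\,\cur^a_k=\rho^a_k\,(s+\Delta'K\cur)^a_k ,
\end{equation}
the first equation weakly and the second almost everywhere. Wherever $\rho+\sigma>0$ at all seats, the second equation determines $\cur$ from $\rho$ among summable arrays.
\item Suppose that for some $a$ and $u$ the limit
\[
N^{-1}\big|\{x\le Nu\ ;\ T^{\lfloor Nt\rfloor}\eta^N(x)\ge a\}\big|\longrightarrow\sum_kkM^a_k(u,t)
\]
holds at $t=0$. Then it holds for all $t$.
\end{enumerate}
\end{theorem}

Let $(A_{ab})$ be the Cartan matrix of type $A_n$. Where all densities are positive, writing $\cur=\rho v$ turns the second equation of \eqref{eq:GHD} into the speed equation of GHD,
\[
\delta_{a1}v^a_k=s^a_k+\sum_{b,l}A_{ab}(k\wedge l)\rho^b_l\,(v^a_k-v^b_l).
\]
For $n=1$ this is the equation of \cite{FNRW,CS}, and \eqref{eq:integrated} is the shift in effective distance of \cite[Theorem 1.3]{CS}. The case of unbounded soliton sizes was left open in \cite[Remark 1.2]{CS}. If $\eta^N$ is random and \eqref{eq:init} holds in probability with $M^0$ deterministic, then $M^N\to M$ in probability, as one sees by passing to almost surely convergent subsequences.

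Finally, let the site $x$ hold a tableau $\eta(x)\in B^{r_x,\ell_x}$ in place of a letter, with the dynamics still given by \eqref{eq:R}. This covers boxes of any capacity and the complete BBS of \cite{KMP}. Proposition \ref{prop:comm} explains how a state reads a tableau, so $F$, $\xi$ and $\zeta$ are defined as before.

\begin{theorem}[General boxes]\label{thm:boxes}
For any sequence of shapes, $F^a_k(x)$ grows with $x$ and Theorem \ref{thm:lin} holds. If the shapes have period $d$, then parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:GHD} hold with $e^a_k=d^{-1}\sum_{x=1}^d\delta_{a,r_x}(k\wedge\ell_x)$.
\end{theorem}

\begin{remark}
Like \cite{MSSS} and \cite{CS}, we work on the half line only. The uniqueness in Theorem \ref{thm:GHD} concerns \eqref{eq:integrated}. We do not claim uniqueness among all weak solutions of \eqref{eq:GHD}.
\end{remark}

\section{Relation to the KKR bijection}\label{sec:KKR}

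\subsection{Definition of the rigged configuration}

Let $B=B^{r_x,\ell_x}\otimes\dots\otimes B^{r_1,\ell_1}$, so that the last site is written on the left. An element $b_x\otimes\dots\otimes b_1$ is \emph{highest} if the concatenation of the row words of $b_x,\dots,b_1$, read backwards, is a lattice word. A \emph{rigged configuration} for $B$ is a finite multiset of \emph{strings}, each with a color $a$, a length $k$ and an integer \emph{rigging}. If $m^a_k$ counts the strings of color $a$ and length $k$, we require that the \emph{vacancy numbers}
\begin{equation}\label{eq:vacgen}
p^a_k=\sum_{y\le x}\delta_{a,r_y}(k\wedge\ell_y)+(\Delta'Km)^a_k
\end{equation}
be non-negative and that the riggings of these strings lie in $[0,p^a_k]$. A string is \emph{singular} if its rigging equals $p^a_k$. We quote the following from \cite[Section 4 and Lemma 8.5]{KSS}, in the notation of \cite[Section 4]{DS}.

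\begin{theorem}[\cite{KSS}]\label{thm:KSS}
There are bijections $\Phi$ from the highest elements of $B$ to the rigged configurations for $B$ with the following properties.
\begin{enumerate}[\rm(a)]
\item Suppose that $b_x$ is a letter. With $l_0=1$, select for $a=1,2,\dots$, as long as possible, a shortest singular string of color $a$ and length $l_a\ge l_{a-1}$. Then $b_x$ is the number of selected strings. Removing $b_x$ shortens each of them by one and makes it singular again, and keeps the other strings.
\item Splitting off the first column of $b_x$ as a new left factor keeps all strings.
\item Splitting off the bottom entry of a column $b_x\in B^{r,1}$ as a new left factor adds a singular string of length one in each color $a<r$.
\item $\Phi$ is unchanged when adjacent factors $D\otimes C$ are replaced by the factors $C'\otimes D'$ of exchanged shapes with $D\cdot C=C'\cdot D'$.
\end{enumerate}
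\end{theorem}

We identify a rigged configuration with the state in which $S^a_k$ ends at $(p^a_k,m^a_k)$ and has the riggings as the levels of its black tokens. A string is singular exactly when no white token lies above it.

\begin{proof}[Proof of Proposition \ref{prop:KKR}]
For arbitrary words the bijection is defined by the inverse of (a), see \cite[Section 4]{DS}. To add a letter $b$, one selects for $a=b,\dots,1$ a longest singular string of color $a$, possibly of length zero, that is not longer than the previous selection. Each selected string is lengthened by one and made singular. These are the black tokens moved by the walker, and \eqref{eq:vac} identifies the vacancy numbers. If $i<\xi^a_k(x)$, then $F^a_k(x)$ extends beyond abscissa $i-k$, which gives the last claim.
\end{proof}

\subsection{Reverse walkers}

A \emph{reverse walker} at position $(a,k)$ takes the top token of the seat $(a+1,k+1)$, or a new white token if $a=n$. It steps to $(a,k+1)$ if the token is white and to $(a+1,k)$ if it is black. It then puts the token on the seat at its new position, or discards it if there is no such seat. It eventually stays in one row, its \emph{exit row}. An ordinary walker sent into that row retraces its steps and undoes them. In particular, the reverse walker from $(0,0)$ turns $S*b$ into $S$ and has exit row $b$. So $\emptyset*v$ and the length of $v$ determine the word $v$.

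Let $\Pi^{r,\ell}S$ be the result of running reverse walkers from the positions $(i,j)$ in the following order: $j=\ell-1,\dots,0$, and for each $j$, $i=r-1,\dots,0$. Let $C^{r,\ell}(S)$ be the array whose entry in row $i+1$ and column $\ell-j$ is the exit row of the walker $(i,j)$.

\begin{lemma}\label{lem:block}
If $S=\Phi(C\otimes b')$ with $C\in B^{r,\ell}$, then $C^{r,\ell}(S)=C$ and $\Pi^{r,\ell}S=\Phi(b')$.
\end{lemma}

\begin{proof}
Operation (a) is the reverse walker from $(0,0)$. By \eqref{eq:vacgen}, operation (b) puts a white token on each seat $(r,k)$ with $k<\ell$. Operation (c) keeps the vacancy numbers and puts a black token on each seat $(a,1)$ with $a<r$.

Apply (b), (c) and (a) in turn, omitting (b) if $\ell=1$ and (c) if $r=1$. The reverse walker uses up the new black tokens to reach $(r-1,0)$. It then moves the new white tokens down one row and reaches $(r-1,\ell-1)$. From there it acts as the walker $(r-1,\ell-1)$, and its exit row is the bottom left entry of $C$. The new white tokens now lie in row $r-1$, so the argument repeats for the rest of the first column, and then for the other columns.
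\end{proof}

\begin{proposition}\label{prop:comm}
The map $S\mapsto(\Pi^{r,\ell}S,C^{r,\ell}(S))$ is a bijection from states to pairs of a state and an element of $B^{r,\ell}$. Denote its inverse by $(S,C)\mapsto S*C$. If $D\cdot C=C'\cdot D'$ as in Theorem \ref{thm:KSS}(d), then
\[
S*C*D=S*D'*C' .
\]
\end{proposition}

\begin{proof}
Walkers see only colors, so we may translate each pile freely. Let $B'$ consist of $L$ copies of each of $B^{1,1},\dots,B^{n,1}$. These factors contribute $L$ to every vacancy number. Hence, for $L$ large, a given state is a translate of a rigged configuration for $B^{r,\ell}\otimes B'$, and also of one for $B'$.

The first fact and Lemma \ref{lem:block} give $C^{r,\ell}(S)\in B^{r,\ell}$. The map is injective because each walker can be retraced from its exit row. By the second fact we may assume $S=\Phi(b')$ with $b'\in B'$. In $b'$ the numbers of letters $a-1$ and $a$ differ by $L+O(1)$, so $b'$ stays highest when two given tableaux are added on the left. Lemma \ref{lem:block} shows that $\Phi(C\otimes b')$ is a preimage of $(S,C)$. The last claim is then Theorem \ref{thm:KSS}(d).
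\end{proof}

Let $T=T^{(r)}_\ell$ with $\ell<\infty$, and $s^a_k=\delta_{ar}(k\wedge\ell)$. The rigged configuration of $C(0)$ has no strings, so $\emptyset*C(0)=\emptyset+s$. Proposition \ref{prop:comm} and \eqref{eq:R} give
\[
S(x)+s=\emptyset*C(0)*\eta(1)*\dots*\eta(x)=TS(x)*C(x).
\]
Therefore
\begin{equation}\label{eq:TS}
TS(x)=\Pi^{r,\ell}S(x)+s .
\end{equation}
Walkers that start beyond the last black token only translate the piles of row $r$, and $s$ compensates for this. So the right-hand side is independent of $\ell$ for $\ell$ large, and we use \eqref{eq:TS} with such an $\ell$ for $T^{(r)}_\infty$.

\subsection{Lattice words}

For a finite lattice word $v$, let $\langle v\rangle^a_k$ be the part of the pile $(\emptyset*v)^a_k$ beyond $(0,0)$. The first claim below is a form of the concatenation property of rigged configurations, cf.\ \cite{KSY}.

\begin{lemma}\label{lem:lattice}
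Reading a lattice word $v$ from any state removes none of the tokens of that state, and adds $\langle v\rangle^a_k$ to the seat $(a,k)$. The word $v_\circ=01\cdots(a-1)$ adds to this seat exactly one token, which is white. The word $v_\bullet=0^k1^k\cdots a^k$ adds exactly one token, which is black.
\end{lemma}

\begin{proof}
Start from $\emptyset$. Every prefix of $v$ is highest, so $p\ge0$ after every letter. By \eqref{eq:opp}, the first removal of an initial token would leave $p=-1$ at that seat. So the walkers never see the initial tokens, and they act in the same way on any state.

For $v_\circ$, \eqref{eq:vac} gives $(p^a_k,m^a_k)=(1,0)$. In $v_\bullet$, the $j$-th letter of each run $b^k$ with $b\ge1$ has $k_1=\dots=k_b=j$, by induction on $j$. Hence \eqref{eq:vac} gives $(p^a_k,m^a_k)=(0,1)$.
\end{proof}

\section{Linearization property of the seat number configuration}\label{sec:lin}

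\subsection{Basic properties of reverse walkers}

The first lemma is a local form of the energy formula of \cite{Sa}.

\begin{lemma}\label{lem:dual}
When a letter $b$ is read from a state $S$, we have $k_a\le k$ if and only if $b$ exceeds the bottom left entry of $C^{a,k}(S)$.
\end{lemma}

\begin{proof}
Put $\chi(c,l)=\mathbf 1_{\{k_c\le l\}}$ for $1\le c\le n+1$. If $\chi(c,l)\ne\chi(c,l+1)$, the walker takes a black token from $(c,l)$. If $\chi(c,l)\ne\chi(c+1,l)$, it takes a white token from there. In both cases this is the top token in $S$.

Now run instead, on $S$, the reverse walker from $(a-1,k-1)$. It first looks at $(a,k)$. After $(c,l)$ it looks at $(c,l+1)$ if the top token is white, and at $(c+1,l)$ if it is black. So $\chi$ is constant along these positions. If the exit row is $h$, they are eventually $(h+1,l)$ with $l$ large, where $\chi=\mathbf 1_{\{b>h\}}$.
\end{proof}

\begin{lemma}\label{lem:count}
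For any $r$ and $\ell$, the walkers of $\Pi^{r,\ell}$ take in total at most $k$ white and at most $a$ black tokens from the seat $(a,k)$.
\end{lemma}

\begin{proof}
For $k>j$, let $h_{ij}(k)$ be the row in which the walker $(i,j)$ steps into column $k$, and let $h_{ij}(j)=i$. This walker acts on the seats of column $k$ as follows, in this order.
\begin{itemize}
\item If $k>j$, it takes a black token from each row in $(h_{ij}(k-1),h_{ij}(k)]$, and moves a white token from row $h_{ij}(k)+1$ to row $h_{ij}(k)$.
\item If $k\ge j$, it puts a black token on each row in $(h_{ij}(k),h_{ij}(k+1)]$.
\end{itemize}
We claim that
\begin{align}
h_{i-1,j}(k)&<h_{ij}(k) &&(k\ge j),\label{eq:col}\\
h_{i,j-1}(k)&\ge h_{ij}(k+1) &&(k\ge j-1).\label{eq:row}
\end{align}
Then a given seat loses at most one white token for each $j$, by \eqref{eq:col}, and at most one black token for each $i$, by \eqref{eq:row}. Only walkers with $i<a$ and $j<k$ take tokens from $(a,k)$, so the lemma follows.

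We prove both claims by induction on $k$, the first value of $k$ being trivial. For \eqref{eq:col}, the walker $(i,j)$ leaves a white token on top of the seat $(h_{ij}(k),k)$. The next walker enters column $k-1$ below row $h_{ij}(k)$, and this token stops it from climbing to that row.

For \eqref{eq:row}, write $h_i=h_{ij}$ and $h'_i=h_{i,j-1}$. Let $k\ge j$ and assume $h'_i(k-1)\ge h_i(k)$ for all $i$. Put $I_a=\{i\ ;\ h_i(k)<a\le h_i(k+1)\}$. Each walker $(i,j)$ with $i\in I_a$ puts a black token on $(a,k)$. By \eqref{eq:col}, once the first of them has done so, no walker $(\cdot,j)$ takes a token from this seat or puts a white one on it. So after the walkers $(\cdot,j)$, its top $|I_a|$ tokens are black.

Suppose that \eqref{eq:row} fails, and take the largest $i$ with $a:=h'_i(k)+1\le h_i(k+1)$. Then $a>h'_i(k-1)\ge h_i(k)$, so $i\in I_a$. For $i'>i$ we have $h'_{i'}(k)\ge h_{i'}(k+1)>a$, so the walker $(i',j-1)$ puts nothing on $(a,k)$. It takes a token from there only if $h'_{i'}(k-1)<a$, which forces $i'\in I_a$. Hence fewer than $|I_a|$ tokens have been taken when the walker $(i,j-1)$ looks at $(a,k)$. It therefore finds a black token, contrary to $a=h'_i(k)+1$.
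\end{proof}

\subsection{Proof of Theorem \ref{thm:memory}}

By Lemma \ref{lem:count}, it is enough to show that a token $z$ of $S^a_k$ is settled if it is not taken during $\Pi^{a,k}$. Let $\tilde S$ be $S$ with the color of $z$ changed. No walker of $\Pi^{a,k}$ sees $z$, so $C^{a,k}(\tilde S)=C^{a,k}(S)$. By Proposition \ref{prop:comm}, $C^{a,k}(S*b)$ is a function of $C^{a,k}(S)$ and $b$. Hence
\begin{equation}\label{eq:same}
C^{a,k}(\tilde S*v)=C^{a,k}(S*v)\qquad\text{for every word }v.
\end{equation}
Suppose that $z$ is removed by the last letter of a word $vb$. Up to this moment the walkers act in the same way on $S$ and $\tilde S$. So in both cases the walker of $b$ reaches $(a,k)$ and takes $z$. Where $z$ is white we get $k_a\le k$, and where it is black we get $k_a=k+1$. This contradicts \eqref{eq:same} and Lemma \ref{lem:dual}. \qed

\subsection{Proof of Theorem \ref{thm:lin}}

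\begin{proposition}\label{prop:mono}
For every state $S$ and all $r,\ell,a,k$, we have $F^a_k(\Pi^{r,\ell}S)\preceq F^a_k(S)$.
\end{proposition}

\begin{proof}
Fix the seat, and write $F=F^a_k$ and $\Pi=\Pi^{r,\ell}$. Call an infinite word $w$ \emph{admissible} for $S$ if $p^a_k\to\infty$ while $w$ is read from $S$. The pile then converges to an infinite path $\Lambda(S,w)$, and $F(S)\preceq\Lambda(S,w)$.

Let $w'$ be the output of the carrier \eqref{eq:R} on $w$, started from $C^{r,\ell}(S)$. By Proposition \ref{prop:comm},
\[
\Pi\big(S*w(1)\cdots w(y)\big)=(\Pi S)*w'(1)\cdots w'(y)\qquad\text{for all }y.
\]
By Lemma \ref{lem:count}, $\Pi$ removes at most $k$ white tokens from our seat. Hence $w'$ is admissible for $\Pi S$, and $\Lambda(\Pi S,w')=\Lambda(S,w)$. So $F(\Pi S)$ is an initial segment of $\Lambda(S,w)$ for every admissible $w$.

It remains to show that the token following $F(S)$ in $\Lambda(S,w)$ can have either color. We use the words of Lemma \ref{lem:lattice}. If the whole pile is settled, take $w=v_\circ v_\circ\cdots$ and $w=v_\bullet v_\circ v_\circ\cdots$. Otherwise let $z$ be the lowest token that is not settled. The word $v_\circ v_\circ\cdots$ leaves $z$ in place. By \eqref{eq:opp}, a shortest word that removes $z$ leaves either $F(S)$, or $F(S)$ followed by one token of the opposite color. Appending a suitable one of $v_\circ,v_\bullet$, and then $v_\circ v_\circ\cdots$, gives the opposite color.
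\end{proof}

Proposition \ref{prop:mono} and \eqref{eq:TS} give \eqref{eq:prefix} for one time step, and iteration gives it in general. If $i<\mathbf T\xi^a_k(x)$, then both paths in \eqref{eq:prefix} extend beyond abscissa $i-k$. They have the same vertical steps there, and these steps do not change as $x$ grows. This proves \eqref{eq:shift}. Finally, \eqref{eq:TS} and Lemma \ref{lem:count} give $Tp^a_k(x)\ge p^a_k(x)-k$ for one time step. Since $p^a_k\le\xi^a_k\le p^a_k+k$, regularity is preserved. \qed

\section{Independence of the slot decomposition}\label{sec:slot}

\subsection{A comparison lemma}

The operators $\Delta$ and $\Delta'$ commute, so \eqref{eq:vac} gives
\begin{equation}\label{eq:harm}
(\Delta p(x)+\Delta'm(x))^a_k=-x\,\delta_{a1}\delta_{k1}.
\end{equation}
The operator $\Delta'$ is symmetric, and
\begin{equation}\label{eq:parts}
\sum_{k\le L}(g\Delta f-f\Delta g)^a_k=g^a_Lf^a_{L+1}-g^a_{L+1}f^a_L .
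\end{equation}
The next lemma is in the spirit of the least action principle for sandpiles \cite{FLP}.

\begin{lemma}\label{lem:compare}
Let $w,w'$ be words of lengths $x\le x'$. Suppose that at each seat one of the piles of $\emptyset*w$ and $\emptyset*w'$ is an initial segment of the other. Then $w'=wv$ for a lattice word $v$.
\end{lemma}

\begin{proof}
Let $(p,m)$ and $(p',m')$ be the endpoints, and put $\bar p=(p-p')^+$ and $\bar m=(m-m')^+$. We claim that $\Delta\bar p+\Delta'\bar m\ge0$. At a seat with $p\le p'$ and $m\le m'$ this is clear. At any other seat we have $p\ge p'$ and $m\ge m'$, so the expression is at least $\Delta(p-p')+\Delta'(m-m')$. This is non-negative by \eqref{eq:harm}.

Multiply by $g^a_k=a(n+1-a)\sqrt k$ and sum over the seats with $k\le L$. For large $k$, $\bar p^a_k$ does not depend on $k$, so the boundary term in \eqref{eq:parts} is non-positive for large $L$. We obtain $\sum(\bar p\,\Delta g+\bar m\,\Delta'g)\ge0$. Since $\Delta g<0$ and $\Delta'g<0$, it follows that $\bar p=\bar m=0$.

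Thus each pile of $w'$ extends the pile of $w$. By \eqref{eq:vac}, $p'-p=(x'-x)e+\Delta'K(m'-m)$. So the added parts, translated to start at $(0,0)$, form a rigged configuration for $x'-x$ letters. By Theorem \ref{thm:KSS} they equal $\langle v\rangle$ for a lattice word $v$ of that length. Lemma \ref{lem:lattice} gives $\emptyset*wv=\emptyset*w'$, and hence $wv=w'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iid}}

(i) For regular $\eta$, the array $\zeta$ determines the infinite paths $\bigcup_xF^a_k(x)$. At a cut point $x$, the piles of $S(x)$ are initial segments of these paths, by Lemma \ref{lem:lattice}. If $\eta$ and $\eta'$ have the same $\zeta$, we apply Lemma \ref{lem:compare} to prefixes that end at arbitrarily large cut points.

(ii) By the law of large numbers, there is $L$ such that with positive probability no prefix of an i.i.d.\ word has an excess of more than $L$ letters $a$ over letters $a-1$, for any $a$. Placing a suitable finite lattice word in front, we see that the conditioning event has positive probability. By ergodicity there are almost surely infinitely many cut points.

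Call a non-empty lattice word \emph{prime} if it is not a concatenation of two non-empty lattice words, and put $q^v=\prod_yq_{v(y)}$. Under the conditioned law, the event that $\eta$ begins with a given lattice word $v$ and has a cut point at its end has probability $q^v$. Given this event, the rest of $\eta$ again has the conditioned law. For prime $v$ these events are disjoint, and almost surely one of them occurs. Hence $\sum_{v\text{ prime}}q^v=1$, and $\eta$ is a concatenation of i.i.d.\ prime words $v_1,v_2,\dots$ with law $q^v$. Each word $01\cdots(a-1)$ is prime and so occurs infinitely often. By Lemma \ref{lem:lattice}, $\eta$ is regular, and its limit piles beyond $(0,0)$ are $\langle v_1\rangle\langle v_2\rangle\cdots$.

Let $\nu$ be the law of independent tokens, an infinite sequence at each seat, black with probability $\alpha^a_k$. Let $\mathcal A_v$ be the event that at every seat the sequence begins with $\langle v\rangle^a_k$. We claim that $\nu(\mathcal A_v)=q^v$.

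The Desnanot-Jacobi identity for the Jacobi-Trudi determinant gives the $Q$-system $(Q^a_k)^2=Q^a_{k-1}Q^a_{k+1}+Q^{a-1}_kQ^{a+1}_k$. Here $Q^0_k=Q^a_0=1$ and $Q^{n+1}_k=(q_0\cdots q_n)^k$. Putting $G=\log Q$ on the seats, we get
\[
\log(1-\alpha)=\Delta G,\qquad \log\alpha^a_k=(\Delta'G)^a_k+\delta_{an}\,k\log(q_0\cdots q_n).
\]
Let $v$ have length $x$ and $c_b$ letters $b$, and let $(p,m)$ be the endpoints of $\emptyset*v$. By \eqref{eq:vac}, $\sum_kkm^n_k=c_n$, and $p^a_k=c_{a-1}-c_a$ for large $k$. For large $L$, \eqref{eq:harm} and \eqref{eq:parts} give
\begin{multline*}
\sum_a\sum_{k\le L}\big(m\log\alpha+p\log(1-\alpha)\big)^a_k\\
=-xG^1_1+c_n\log(q_0\cdots q_n)+\sum_a(c_{a-1}-c_a)(G^a_{L+1}-G^a_L).
\end{multline*}
We have $G^1_1=\log\sum_bq_b=0$. Since the $q_b$ are strictly decreasing, the bialternant formula gives $G^a_{L+1}-G^a_L\to\log(q_0\cdots q_{a-1})$. So the sum tends to $\sum_bc_b\log q_b$, which proves the claim.

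By Lemma \ref{lem:compare}, the events $\mathcal A_v$ with $v$ prime are disjoint. Their probabilities sum to one, and given $\mathcal A_v$ the remaining tokens again have law $\nu$. Hence $\nu$ is also the law of $\langle v_1\rangle\langle v_2\rangle\cdots$. Counting the black tokens between consecutive white ones finishes the proof. \qed

\section{Generalized hydrodynamic limit}\label{sec:GHD}

\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
Suppose that $D^a_k=o(k)$ as $k\to\infty$, and that $(\Delta D)(\Delta'D)\le0$ at every seat. Then $D=0$.
\end{lemma}

\begin{proof}
Let $g(a,k)=k+\sqrt k+a(n+1-a)$ for $0\le a\le n+1$ and $k\ge0$. It is non-negative and strictly concave in each variable. For $\varepsilon>0$, the function $D-\varepsilon g$ is non-positive off the seats and tends to $-\infty$. If it were positive somewhere, it would attain its maximum at a seat. There both $\Delta D$ and $\Delta'D$ would be negative, which is excluded. Hence $D\le\varepsilon g$ for every $\varepsilon$, and the same holds for $-D$.
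\end{proof}

\subsection{Proof of Theorem \ref{thm:GHD}}

\underline{Step 1: compactness.} Put $E=Km$. By \eqref{eq:vac}, $E^a_k$ changes by at most one from site to site, and $\sum_kkm^a_k(x)\le x$. A reverse walker moves at most one black token in each row, by one column to the left. So it lowers $E^a_k$ by at most one, and the walker $(i,j)$ can do so only if $i<a$ and $j<k$. By \eqref{eq:TS}, $E^a_k$ changes by at most $ak$ in one time step.

By the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence along which each rescaled $E^a_k$ converges locally uniformly to a Lipschitz function. Since $m=-\Delta E$, the arrays $M^N$ then converge to a Lipschitz limit $M$. Fatou's lemma gives $\sum_kkM^a_k\le u$. The bound $\sum_{l>L}(k\wedge l)m^a_l\le kx/L$ shows that the limit of the rescaled $E$ is $KM$. So the rescaled $p$ converges to $P:=ue+\Delta'KM$. At $t=0$ we have $(P,M)=(P^0,M^0)$.

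\underline{Step 2: the limit solves \eqref{eq:integrated}.} Fix a seat. By Theorem \ref{thm:memory}, for every configuration the endpoint of $F^a_k(x)$ is within distance $a+k$ of $(p^a_k(x),m^a_k(x))$. Since $F^a_k(x)$ grows with $x$, both $P^a_k$ and $M^a_k$ are non-decreasing in $u$. In particular, $\Gamma^a_k$ is totally ordered for the coordinatewise order.

The point $(p^a_k(y),m^a_k(y))$ has bounded jumps in $y$. So every point of the path $F^a_k(x)$ is within a bounded distance either of $(-\infty,0]\times\{0\}$ or of one of these points with $y\le x$. By \eqref{eq:prefix}, the endpoint of $T^{\tau}F^a_k(x)-\tau s^a_k$ lies on $F^a_k(x)$ for every $\tau\in\N$. None of the bounds depends on $\eta$, $x$ or $\tau$. Taking $x=\lfloor Nu\rfloor$ and $\tau=\lfloor Nt\rfloor$, and dividing by $N$, we obtain \eqref{eq:integrated}. Moreover, \eqref{eq:prefix} gives $T^\tau m^a_k(x)\le m^a_k(x)+a$ for every configuration. So $M^a_k$ is non-increasing in $t$.

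\underline{Step 3: uniqueness.} Let $M$ and $M'$ solve \eqref{eq:integrated}, and put $D=K(M-M')$, which is bounded. The two points of $\Gamma^a_k$ differ by $(\Delta'D,-\Delta D)$. They are comparable, so $(\Delta D)(\Delta'D)\le0$. Lemma \ref{lem:max} gives $D=0$ and $M=M'$. Hence the whole sequence converges, which proves (i).

\underline{Step 4: the differential equation.} The first equation of \eqref{eq:GHD} holds by the definition of $\rho$ and $\cur$. Each $M^a_k$ is monotone in each variable. By Fubini's theorem on series of monotone functions, $KM$ may be differentiated term by term almost everywhere. Thus $\rho$ and $\cur$ are summable, $\partial_uP=\sigma\ge0$ and $\partial_tP=-\Delta'K\cur$.

The Lipschitz map $(u,t)\mapsto(P^a_k-ts^a_k,M^a_k)$ takes values in $\Gamma^a_k$. Its Jacobian vanishes at every point of differentiability. Otherwise some directional derivative would equal $(1,-1)$, and the image would contain two incomparable points. The partial derivatives are $(\sigma,\rho)$ and $-(s+\Delta'K\cur,\cur)$, so this is the second equation of \eqref{eq:GHD}.

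If $f$ is the difference of two summable solutions of that equation, then $D=Kf$ is $o(k)$ and $-\sigma\Delta D=\rho\Delta'D$. When $\rho+\sigma>0$, this implies $(\Delta D)(\Delta'D)\le0$. Lemma \ref{lem:max} gives $f=0$, which proves (ii).

\underline{Step 5: colors.} By \eqref{eq:vac}, the number of letters at least $a$ in $[1,x]$ is $\sum_llm^a_l(x)$. It exceeds $E^a_k(x)$ by $\sum_l(l-k)^+m^a_l(x)$. Reverse walkers move black tokens only to the left, so by \eqref{eq:TS} this excess does not increase in time. Under the hypothesis of (iii), the rescaled excess at time zero tends to $\sum_l(l-k)^+M^0(u)^a_l$, which vanishes as $k\to\infty$. The rescaled $E^a_k$ at time $t$ tends to $(KM)^a_k$, which increases to $\sum_llM^a_l$. This proves (iii). \qed

\subsection{Proof of Theorem \ref{thm:boxes}}

We set $S(x)=S(x-1)*\eta(x)$. Then $S(x-1)=\Pi^{r_x,\ell_x}S(x)$, so Proposition \ref{prop:mono} shows that $F^a_k(x)$ grows with $x$. Proposition \ref{prop:comm} holds for any two shapes, so \eqref{eq:TS} remains true. The proof of Theorem \ref{thm:lin} is therefore unchanged.

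Reading a tableau in $B^{r,\ell}$ increases $(p-\Delta'Km)^a_k$ by $\delta_{ar}(k\wedge\ell)$. Indeed, this holds for rigged configurations, and every state is a translate of one as in the proof of Proposition \ref{prop:comm}. So \eqref{eq:vacgen} holds for $S(x)$, and for periodic shapes $p(x)=xe+\Delta'Km(x)+O(1)$ at each seat. Reading a tableau amounts to retracing $r_x\ell_x$ reverse walkers. Hence $E^a_k$ has bounded increments in $x$, and $\sum_kkm^a_k(x)=O(x)$. With these bounds, Steps 1--4 apply as they stand. \qed

\begin{thebibliography}{KOSTY}

\bibitem[ABFG]{ABFG} I. Armend\'ariz, P. Blanc, P. A. Ferrari and D. Gabrielli, \emph{Slot decomposition of continuous box-ball systems}, arXiv:2606.20948.

\bibitem[CS]{CS} D. A. Croydon and M. Sasada, \emph{Generalized hydrodynamic limit for the box-ball system}, Comm. Math. Phys. 383 (2021), 427--463; arXiv:2003.06526.

\bibitem[DS]{DS} L. Deka and A. Schilling, \emph{New fermionic formula for unrestricted Kostka polynomials}, J. Combin. Theory Ser. A 113 (2006), 1435--1461; arXiv:math/0509194.

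\bibitem[FG]{FG} P. A. Ferrari and D. Gabrielli, \emph{BBS invariant measures with independent soliton components}, Electron. J. Probab. 25 (2020); arXiv:1812.02437.

\bibitem[FLP]{FLP} A. Fey, L. Levine and Y. Peres, \emph{Growth rates and explosions in sandpiles}, J. Stat. Phys. 138 (2010), 143--159.

\bibitem[FNRW]{FNRW} P. A. Ferrari, C. Nguyen, L. T. Rolla and M. Wang, \emph{Soliton decomposition of the box-ball system}, Forum Math. Sigma 9 (2021); arXiv:1806.02798.

\bibitem[IKT]{IKT} R. Inoue, A. Kuniba and T. Takagi, \emph{Integrable structure of box-ball systems: crystal, Bethe ansatz, ultradiscretization and tropical geometry}, J. Phys. A 45 (2012), 073001.

\bibitem[KLO]{KLO} A. Kuniba, H. Lyu and M. Okado, \emph{Randomized box-ball systems, limit shape of rigged configurations and thermodynamic Bethe ansatz}, Nuclear Phys. B 937 (2018), 240--271.

\bibitem[KMP]{KMP} A. Kuniba, G. Misguich and V. Pasquier, \emph{Generalized hydrodynamics in complete box-ball system for $U_q(\widehat{sl}_n)$}, SciPost Phys. 10 (2021), 095.

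\bibitem[Ko]{Ko} K. Kondo, \emph{Dynamics of the multicolor box-ball system with random initial conditions via Pitman's transformation}, preprint (2020).

\bibitem[KOSTY]{KOSTY} A. Kuniba, M. Okado, R. Sakamoto, T. Takagi and Y. Yamada, \emph{Crystal interpretation of Kerov-Kirillov-Reshetikhin bijection}, Nuclear Phys. B 740 (2006), 299--327.

\bibitem[KSS]{KSS} A. N. Kirillov, A. Schilling and M. Shimozono, \emph{A bijection between Littlewood-Richardson tableaux and rigged configurations}, Selecta Math. 8 (2002), 67--135.

\bibitem[KSY]{KSY} A. Kuniba, R. Sakamoto and Y. Yamada, \emph{Tau functions in combinatorial Bethe ansatz}, Nuclear Phys. B 786 (2007), 207--266.

\bibitem[MSSS]{MSSS} M. Mucciconi, M. Sasada, T. Sasamoto and H. Suda, \emph{Relationships between two linearizations of the box-ball system: Kerov-Kirillov-Reshetikhin bijection and slot configuration}, Forum Math. Sigma 12 (2024); arXiv:2301.00132.

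\bibitem[OSS]{OSS} S. Olla, M. Sasada and H. Suda, \emph{Scaling limits of solitons in the box-ball system}, arXiv:2411.14818.

\bibitem[Sa]{Sa} R. Sakamoto, \emph{Kirillov-Schilling-Shimozono bijection as energy functions of crystals}, Int. Math. Res. Not. (2009), 579--614; arXiv:0711.4185.

\bibitem[Su]{Su} H. Suda, \emph{Seat number configuration of the box-ball system, and its relation to the 10-elimination and invariant measures}, arXiv:2312.15358.

\bibitem[T]{T} D. Takahashi, \emph{On some soliton systems defined by using boxes and balls}, Proc. International Symposium on Nonlinear Theory and Its Applications (Hawaii, 1993).

\bibitem[TS]{TS} D. Takahashi and J. Satsuma, \emph{A soliton cellular automaton}, J. Phys. Soc. Japan 59 (1990), 3514--3519.

\end{thebibliography}

\end{document}
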